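\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\vect}{vec}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\alph*)}
\allowdisplaybreaks

\title{How many latent groups can a short panel identify\\ when the regressors are endogenous?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies linear panel data models with $d$ endogenous regressors in which slopes and time effects vary across latent groups and the number of periods $T$ is fixed. The first stage and the group memberships are not modeled. Each error is mean independent of the instruments and of the other periods. We show that the number of groups that $T$ periods identify, at almost every parameter value, is $r^T$ up to a factor polynomial in $T$, where $r>1$ solves $r^{d+1}=r^d+1$. With one regressor, $r$ is the golden ratio. Unit-specific fixed effects do not change this rate. Below the threshold, a minimum distance estimator is $\sqrt N$-consistent and asymptotically normal, and the number of groups is selected consistently, without classifying any unit. Above it, the identified set can contain an open set. If only sequential exogeneity is imposed, identification can fail at every $T$, even with two groups.
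\end{abstract}

\section{Introduction}

This paper asks how long a panel must be to reveal the coefficients of $G$ latent groups when the regressors are endogenous. We consider a linear model in which each group has its own slopes and its own path of time effects. We find the required length to first order in $G$, and we provide an estimator with a normal limit when the length is fixed.

Choi and Okui (2024) show that instrumental variables (IVs) and latent groups do not combine in the obvious way. When the generalized method of moments (GMM) criterion is minimized over both coefficients and memberships, false groupings can fit as well as the true one. They propose two-stage Kmeans estimators instead, and cover time-varying group effects. Their theory requires a linear first stage and $T\to\infty$, because each unit is classified from its own time series. It delivers consistency but no limit distribution. Many panels are short, however, and units in a short panel cannot be classified without error. Whether the coefficients are then identified has remained open.

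We answer this question with moment conditions that do not involve memberships. Take two groups and two periods. Multiply the first-period residual of group 1 by the second-period residual of group 2. For any unit, one of the two factors is its own error. The product therefore has mean zero if that error is mean independent of the other period. Such products use one period for each group. Sums of products are far more economical, and the main work is to find out by how much.

Let $d\ge1$ be the number of regressors and let $r>1$ solve
\begin{equation}\label{eq:r}
r^{d+1}=r^d+1 .
\end{equation}
For $d=1,2,3$, we have $r\approx1.618,\ 1.466,\ 1.380$. Our main result (Corollary \ref{cor}) is that the shortest panel that identifies $G$ groups has length
\[
\frac{\log G}{\log r}+O(\log\log G).
\]
Here identification is required for every first stage that satisfies a relevance condition, and for almost every value of the coefficients. The result holds with or without unit-specific fixed effects. It needs no lower bound on the distance between groups relative to the noise. With one regressor, the number of identifiable groups thus grows like the Fibonacci numbers. For small $G$ we give a separate bound, under which three periods suffice for two groups in the absence of unit effects.

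The same moment conditions yield a minimum distance estimator. For fixed $T$ it is $\sqrt N$-consistent and asymptotically normal. It comes with a specification test and a consistent choice of $G$.

Our exogeneity condition rules out serial correlation in the idiosyncratic errors and feedback from errors to later regressors. In this respect it is stronger than the conditions used for long panels. We show that it cannot be weakened to sequential exogeneity, whatever the value of $T$. Dependence of bounded range can be allowed at the cost of a constant factor in $T$.

\subsection*{Related literature}

The model extends the grouped fixed effects model of Bonhomme and Manresa (2015). They note that with fixed $T$, Kmeans converges to a pseudo-true value. Su, Shi and Phillips (2016) and Choi and Okui (2024) allow endogenous regressors in long panels. Dzemski and Okui (2021), Akgun and Okui (2025) and Nishi and Okui (2026) study misclassification and inference after clustering. To our knowledge, no earlier paper identifies the present model with fixed $T$.

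The closest fixed-$T$ results concern finite mixtures. Allman, Matias and Rhodes (2009) show that $2\lceil\log_2G\rceil+1$ binary measurements generically identify $G$ classes. See also Kasahara and Shimotsu (2009), Bonhomme, Jochmans and Robin (2016), and, for Gaussian panels, Florens and Simoni (2025). These results restrict the joint law of the data within a class, through independence, a Markov property or a parametric form. In our model the endogenous regressors have an arbitrary joint law within each group. Kitamura and Laage (2018) treat cross-sectional mixtures of IV regressions by a different method. Arellano and Bonhomme (2012) identify distributions of random coefficients with strictly exogenous regressors. Our negative result on feedback is in the spirit of Chamberlain (2022).

Several of our tools come from elsewhere. Eliminating heterogeneity through moment functions valid for all of its values is the principle of functional differencing (Bonhomme, 2012). Vidal, Ma and Sastry (2005) recover unions of subspaces from the polynomials that vanish on them. Our uniqueness proof uses a form of Terracini's lemma, which is the standard route to generic identifiability of tensors (Chiantini and Ciliberto, 2002; Casarotti and Mella, 2023). Those results do not apply directly, because a rival structure may choose its own first stage. The new steps are the two matching counts that produce \eqref{eq:r} and the argument that turns a count into global identification.

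\paragraph{Organization of the paper}
Section \ref{sec:model} sets out the model. Section \ref{sec:fail} derives the moment conditions and the two negative results. Section \ref{sec:id} establishes identification and studies the estimator. Section \ref{sec:ext} gives two extensions and Section \ref{sec:concl} closes the paper. All proofs are in the Appendix.

\section{Model}\label{sec:model}

We observe $(x_{it},y_{it})$, $t=1,\dots,T$, and a vector of IVs $z_i$ for each unit $i=1,\dots,N$. Units are independent and identically distributed. The outcome satisfies
\begin{equation}\label{eq:model}
y_{it}=x_{it}'\beta_{g_i}+\alpha_{g_it}+\eta_i+u_{it},
\end{equation}
where $x_{it}\in\R^d$ and the membership $g_i\in\{1,\dots,G\}$ is unobserved. Let $\theta_g=(\beta_g,\alpha_{g1},\dots,\alpha_{gT})\in\R^{d+T}$ and $\theta=(\theta_g)_{g=1}^G$. The true value is $\theta^0$. We treat two versions together. In the model \emph{without unit effects}, $\eta_i=0$. In the model \emph{with unit effects}, $\eta_i$ is unrestricted.

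Write $x_i=(x_{it})_{t\le T}$ and $u_i=(u_{it})_{t\le T}$. Let $P$ be the law of $(g_i,\eta_i,z_i,x_i,u_i)$. A structure $(\theta,P)$ determines the law of the data. We call a polynomial \emph{multi-affine} if it is affine in the variables of each period when the other periods are held fixed.

\begin{assumption}\label{a:exo}
\begin{enumerate}
\item $\E\prod_{t=1}^T(1+\|x_{it}\|+|u_{it}|)<\infty$.
\item $\E[u_{it}\mid z_i,g_i,(x_{is},u_{is})_{s\ne t}]=0$ for every $t$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:rel}
For each $g$, $\Pr(g_i=g)>0$, and the only multi-affine polynomial $p$ with $\E[p(x_i)\mid z_i,g_i=g]=0$ almost surely is $p=0$.
\end{assumption}

Assumption \ref{a:exo} leaves the dependence between $x_{it}$ and $u_{it}$ free. The regressors may be arbitrarily persistent, the errors may be heteroskedastic, and $(g_i,\eta_i)$ may depend on $(z_i,x_i)$. Assumption \ref{a:rel} is a rank condition within each group. It does not ask the first stage to differ across groups.

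\begin{remark}[Heterogeneous first stage]
Let $d=1$ and $x_{it}=\pi_iz_{it}+\mu_{it}+v_{it}$. Suppose that $z_{i1},\dots,z_{iT}$ are independent, nondegenerate and independent of $(g_i,\pi_i,\mu_i,v_i)$, and that the moments below exist. If $c\prod_{t\in S}x_t$ is a term of highest degree in $p$, the coefficient of $\prod_{t\in S}z_{it}$ in $\E[p(x_i)\mid z_i,g_i=g]$ is $c\E[\pi_i^{|S|}\mid g_i=g]$. Assumption \ref{a:rel} therefore holds for any distribution of $\pi_i>0$. If $\pi_i$ changes sign, set one period aside and add its regressor and instrument to $z_i$. The same argument then yields both $c\E[\pi_i^{|S|}\mid g_i=g]$ and $c\E[\pi_i^{|S|+1}\mid g_i=g]$. One exponent is even, so it suffices that $\Pr(\pi_i\ne0\mid g_i=g)>0$.
\end{remark}

Without unit effects, a \emph{contrast} is a single period $e=\{t\}$, and $\Delta_ey=y_t$. With unit effects, it is a pair $e=\{s,t\}$ with $s<t$, and $\Delta_ey=y_t-y_s$. Let $\iota\in\{1,2\}$ be the number of periods in a contrast. Two points $(b,a),(\tilde b,\tilde a)\in\R^d\times\R^T$ are \emph{equivalent} if $b=\tilde b$ and $\Delta_ea=\Delta_e\tilde a$ for all $e$. Equivalence is equality, except that unit effects absorb a constant in $a$.

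We say that $\theta^0$ is \emph{identified} at $P$ if the following holds. Every structure with at most $G$ groups that satisfies Assumption \ref{a:exo} and generates the same data as $(\theta^0,P)$ has the same group parameters, up to labeling and equivalence. A rival structure need not satisfy Assumption \ref{a:rel}. ``Almost every'' refers to Lebesgue measure.

\section{When identification fails}\label{sec:fail}

\subsection{Moment conditions without memberships}

Let $w_t=(x_t',y_t)'$, and let $\F$ be the space of multi-affine polynomials in $w=(w_1,\dots,w_T)$. With unit effects, we keep only those polynomials that are unchanged when a common constant is added to every $y_t$. For $f\in\F$ and $\tau=(b,a)$, define
\[
f^\tau(x)=f\bigl((x_t,\;x_t'b+a_t)_{t\le T}\bigr).
\]
This is a multi-affine polynomial in $x$. We say that $f$ \emph{vanishes at} $\tau$ if $f^\tau$ is the zero polynomial. Let $I(\theta)$ be the space of $f\in\F$ that vanish at all of $\theta_1,\dots,\theta_G$.

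\begin{lemma}\label{l:mom}
Under Assumption \ref{a:exo}, for every $f\in\F$,
\[
\E[f(w_i)\mid z_i,g_i=g]=\E[f^{\theta^0_g}(x_i)\mid z_i,g_i=g].
\]
In particular, $\E[f(w_i)\mid z_i]=0$ for every $f\in I(\theta^0)$.
\end{lemma}

Each element of $I(\theta)$ is thus a moment function that is valid in all groups at once. The question is how large $G$ can be before $I(\theta)$ becomes trivial.

Without unit effects, $\F$ has dimension $(d+2)^T$ and each group imposes $(d+1)^T$ linear conditions. This suggests a threshold of $((d+2)/(d+1))^T$, which is $1.5^T$ for one regressor. The true threshold is exponentially larger, because the slopes are constant over time. The determinant of the vectors $(1,x_t',y_t)'$ over $d+2$ periods removes the slopes and the unit effect of every group. For products of $j$ such determinants, the ratio of coefficients to conditions turns out to be about $\binom{T-dj}{j}$. The largest of these ratios is $r^T$ up to a polynomial factor. The next theorem shows that no other method can do better.

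\subsection{Too many groups}

Groups can sometimes be told apart by their supports or by their far tails. The next condition describes data in which they cannot.

\begin{assumption}\label{a:overlap}
$\eta_i=0$. There is a probability density $q$ on $\R^{d+1}$ with a finite mean such that the joint density of $(w_i,g_i)$ given $z_i=z$ is $p_g(w,z)\prod_tq(w_t)$, where each $p_g$ is bounded and bounded away from zero.
\end{assumption}

Consider the following example. Let $g_i$ be uniform and $x_{it}=z_{it}+v_{it}$, with $z_{it}$ uniform on $\{0,1\}^d$. Let $(v_{it},u_{it})$ have a centered multivariate Student distribution with three degrees of freedom and any nonsingular scale matrix. Let all these draws be independent. An invertible affine map changes a Student density by a bounded factor, and $\E[p(x_i)\mid z_i,g_i]=p(z_i)$ for multi-affine $p$. Hence this single law $P$ satisfies Assumptions \ref{a:exo}--\ref{a:overlap} at every $\theta^0$.

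\begin{theorem}\label{t:fail}
Suppose that $G\ge\binom{T+d}{d}r^T$. For almost every $\theta^0$ the following holds. If $(\theta^0,P)$ satisfies Assumptions \ref{a:exo}--\ref{a:overlap}, then for every $\theta$ in a neighborhood of $\theta^0$ there is a law $\tilde P$ such that $(\theta,\tilde P)$ satisfies Assumptions \ref{a:exo}--\ref{a:overlap} and generates the same data.
\end{theorem}

The theorem concerns the whole distribution of the data, and not only polynomial moments. It applies to both versions of the model, because the rival structures have no unit effects.

\subsection{Feedback}

A common weakening of Assumption \ref{a:exo}(b) is sequential exogeneity:
\begin{equation}\label{eq:seq}
\E[u_{it}\mid z_i,g_i,(x_{is},u_{is})_{s<t}]=0\quad\text{for every }t.
\end{equation}
Under this condition alone, no fixed number of periods guarantees identification.

\begin{theorem}\label{t:feedback}
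Let $T$ be arbitrary. Suppose that $(\theta^0,P)$ satisfies Assumptions \ref{a:exo} and \ref{a:overlap} and that $\beta^0_1\ne\beta^0_2$. Then for every $\theta$ in a neighborhood of $\theta^0$ there is a law $\tilde P$ such that $(\theta,\tilde P)$ satisfies Assumption \ref{a:exo}(a) and \eqref{eq:seq} and generates the same data.
\end{theorem}

\section{Identification and estimation}\label{sec:id}

\subsection{Identification}

\begin{theorem}\label{t:id}
There is a constant $C_d$, depending only on $d$, with the following property. Suppose that either
\begin{enumerate}
\item $T\ge\iota\,(G+\lceil\log_2G\rceil)$, or
\item $T\ge2$ and $G\le r^T/T^{C_d}$.
\end{enumerate}
Then, for every $P$ satisfying Assumptions \ref{a:exo} and \ref{a:rel}, almost every $\theta^0$ is identified at $P$.
\end{theorem}

The identification is global. It also shows that no structure with fewer groups fits the data, so $G$ is identified as the smallest number that does. Part (a) is the useful bound for small $G$. Without unit effects, it gives $T=3,5,6$ for $G=2,3,4$. Part (b) gives the sharp growth rate, although our proof yields a large $C_d$.

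Let $T^*(G)$ be the smallest $T$ for which the conclusion of Theorem \ref{t:id} holds. Part (b) bounds $T^*(G)$ from above. Theorem \ref{t:fail}, applied to the Student example, bounds it from below. Together they give the main result.

\begin{corollary}\label{cor}
For fixed $d$, with or without unit effects,
\[
T^*(G)=\frac{\log G}{\log r}+O(\log\log G)\qquad\text{as }G\to\infty.
\]
\end{corollary}

\begin{remark}
Only the coefficients are required to be generic. The first stage may be any one that satisfies Assumption \ref{a:rel}. The theorem is silent on particular null sets of coefficients, such as the set on which all groups share the same time effects. Indeed, the proof uses the differences between the groups' time effects as a source of identification.
\end{remark}

\subsection{Estimation}

Let $\varphi(w)$ list a basis of $\F$ with rational coefficients, and let $\psi(x)$ list the multi-affine monomials in $x$. Define the matrix $B(\tau)$ by $\varphi^\tau(x)=B(\tau)\psi(x)$. Its entries are polynomials in $\tau$ with rational coefficients. Choose a bounded function $\xi(z)\in\R^J$ such that
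\[
A^0_g=\E[\mathbf 1\{g_i=g\}\psi(x_i)\xi(z_i)']
\]
has full row rank for every $g$. Such a function exists under Assumption \ref{a:rel}, since no nonzero vector is orthogonal to the columns generated by all bounded functions. When $z_i$ has finite support, the indicators of its values will do. By Lemma \ref{l:mom},
\begin{equation}\label{eq:M}
M\equiv\E[\varphi(w_i)\xi(z_i)']=\sum_{g=1}^GB(\theta^0_g)A^0_g .
\end{equation}

Let $\hat M$ be the sample analog of $M$, and let $\hat R=1+N^{-1}\sum_i\|\psi(x_i)\|\,\|\xi(z_i)\|$. Norms of matrices are Frobenius norms. For a positive definite matrix $\hat V$, define
\[
\hat Q_G(\theta)=\min_{\|A_1\|,\dots,\|A_G\|\le\hat R}\ \Bigl\|\hat V^{-1/2}\vect\Bigl(\hat M-\sum_{g=1}^GB(\theta_g)A_g\Bigr)\Bigr\|^2 .
\]
The estimator $\hat\theta$ minimizes $\hat Q_G$ over $\Theta^G$, where $\Theta$ is compact. With unit effects we normalize $\alpha_{g1}=0$. The bound on $A_g$ prevents two nearly equal groups with huge offsetting weights from imitating the data. The number of groups is estimated by
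\[
\hat G=\min\Bigl\{G'\ge1:\min_{\theta\in\Theta^{G'}}\hat Q_{G'}(\theta)\le N^{-1/2}\Bigr\}.
\]

\begin{assumption}\label{a:est}
\begin{enumerate}
\item $\E\prod_t(1+\|x_{it}\|+|u_{it}|)^2<\infty$.
\item Each $\theta^0_g$ is interior to $\Theta$.
\item $\hat V\to_pV$, which is positive definite.
\end{enumerate}
\end{assumption}

Let the rows of $F(\theta)$ be the coefficient vectors of a basis of $I(\theta)$. The proof shows that $F$ can be chosen smooth near $\theta^0$. Write $\mathbf F(\theta)=I_J\otimes F(\theta)$ and $\mathbf F=\mathbf F(\theta^0)$. Let $\Sigma$ be the variance of $\vect(\varphi(w_i)\xi(z_i)')$, and set
\[
\Gamma=\frac{\partial\,\mathbf F(\theta)\vect M}{\partial\theta'}\Big|_{\theta=\theta^0},\qquad
W=(\mathbf FV\mathbf F')^{-1},\qquad \Omega=\mathbf F\Sigma\mathbf F' .
\]

\begin{theorem}\label{t:est}
Suppose that condition (a) or (b) of Theorem \ref{t:id} holds, and fix $P$ satisfying Assumptions \ref{a:exo} and \ref{a:rel}. For almost every $\theta^0$, the following hold under Assumption \ref{a:est} as $N\to\infty$ with $T$ fixed.
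\begin{enumerate}
\item $\Gamma$ has full column rank and, after relabeling the groups,
\[
\sqrt N(\hat\theta-\theta^0)\to_d\mathcal N\bigl(0,\ (\Gamma'W\Gamma)^{-1}\Gamma'W\Omega W\Gamma(\Gamma'W\Gamma)^{-1}\bigr).
\]
\item If $V=\Sigma$, then $N\hat Q_G(\hat\theta)\to_d\chi^2_\nu$ with $\nu=J\dim I(\theta^0)-\dim\theta$.
\item $\Pr(\hat G=G)\to1$.
\end{enumerate}
\end{theorem}

Sample analogs estimate the variance consistently, so the usual Wald intervals are valid at each such $\theta^0$.

\section{Extensions}\label{sec:ext}

\paragraph{Dependence of bounded range.}
Suppose that Assumption \ref{a:exo}(b) holds only when the conditioning set is restricted to $|s-t|>m$. This allows moving-average errors and feedback that lasts $m$ periods. The panel formed by every $(m+1)$th period satisfies Assumptions \ref{a:exo} and \ref{a:rel}. By Theorem \ref{t:id}, $(m+1)\log G/\log r+O(\log\log G)$ periods then identify the slopes.

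\paragraph{Exogenous controls.}
Add $c_{it}'\delta_{g_i}$ to \eqref{eq:model}, where $c_i=(c_{it})_{t\le T}$ is part of $z_i$ and has finite support. Suppose that Assumption \ref{a:rel} holds given each value of $c_i$. Conditionally on that value, the model is \eqref{eq:model} with time effects $\alpha_{gt}+c_t'\delta_g$, and Theorem \ref{t:id} applies. The slopes are almost always distinct, so they match the groups across values of $c_i$. Then $\delta_g$ is identified if the vectors $\Delta_e(c-\tilde c)$ have full span as $e$ ranges over contrasts and $c,\tilde c$ range over the support. Such controls require no additional periods.

\section{Conclusion}\label{sec:concl}

Latent groups with endogenous regressors can be identified and estimated at the parametric rate in short panels. Neither a model of the first stage nor a classification of the units is needed. The required number of periods is logarithmic in the number of groups, and the base of the logarithm is given by \eqref{eq:r}. We have not determined the exact threshold for each $T$. Nor have we studied computation, finite-sample performance, or inference near the exceptional set of coefficients.

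\appendix
\section{Proofs of theorems}

\subsection{Lemmas}

A collection of real numbers is \emph{generic} over a field $\mathbb K\subset\R$ if it satisfies no nonzero polynomial equation with coefficients in $\mathbb K$. If $\mathbb K$ is countable, almost every $\theta$ is generic over $\mathbb K$. The slopes of a generic $\theta$ are distinct. We use the following fact, which is seen by considering minors.

\begin{itemize}
\item[(R)] If the entries of a matrix are polynomials in $\theta$ over $\mathbb K$, its rank is the same at all $\theta$ generic over $\mathbb K$, and is no larger at any other $\theta$.
\end{itemize}

For a set of periods $S$, let $\F_S$ consist of the $f\in\F$ that involve only periods in $S$. If $f_1,f_2\in\F$ involve disjoint periods, then $f_1f_2\in\F$ and $(f_1f_2)^\tau=f_1^\tau f_2^\tau$. We say that $f$ \emph{vanishes doubly} at $\tau$ if $f^\tau$ and all its first derivatives with respect to $\tau$ are zero there. Let $I^2_S(\theta)$ be the space of $f\in\F_S$ that vanish doubly at every $\theta_g$. By the product rule, $f_1f_2$ vanishes doubly at $\tau$ if one factor does, or if both factors vanish at $\tau$. Two points are \emph{$S$-equivalent} if they have the same slope and the same contrasts $e\subset S$.

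For $\tau=(b,a)$, put $\ell_{\tau,e}=\Delta_ey-b'\Delta_ex-\Delta_ea\in\F_e$. Then
\begin{equation}\label{eq:ell}
\ell_{\tau,e}^{\,\tilde\tau}=(\tilde b-b)'\Delta_ex+\Delta_e(\tilde a-a).
\end{equation}
Finally, let $U_s=\sum_{0\le j\le s/(d+1)}\binom{s-dj}{j}$. We have $U_s=1$ for $s\le d$, and Pascal's rule gives $U_s=U_{s-1}+U_{s-d-1}$ for $s>d$. By \eqref{eq:r} and induction,
\begin{equation}\label{eq:U}
r^{s-d}\le U_s\le r^s .
\end{equation}

The first two lemmas are the matching counts.

\begin{lemma}\label{l:upper}
In the model without unit effects, if $G\ge\binom{T+d}{d}r^T$ and $\theta$ is generic over $\Q$, then $I(\theta)=\{0\}$.
\end{lemma}

\begin{lemma}\label{l:lower}
There is a constant $c_d$ such that the following holds for all large $s$. If $|S|=s$ and $n\le r^s/s^{c_d}$, then for any $n$ points there is a nonzero $f\in\F_S$ that vanishes doubly at all of them.
\end{lemma}

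The next lemma separates generic groups from an arbitrary point, which may depend on them.

\begin{lemma}\label{l:sep}
There is a constant $C_d$ such that the following holds when $T\ge2$ and $G\le r^T/T^{C_d}$. Let $\theta$ be generic over $\Q$, let $\mathcal J\subset\{1,\dots,G\}$ and $\theta_{\mathcal J}=(\theta_g)_{g\in\mathcal J}$, and let $\tau=(b,a)$ be arbitrary.
\begin{enumerate}
\item If $|S|\ge T-6$ and $b\ne\beta_g$ for all $g\in\mathcal J$, then some $f\in I^2_S(\theta_{\mathcal J})$ has $f^\tau\ne0$.
\item If $|S|\ge T-2$ and every $f\in I^2_S(\theta)$ vanishes doubly at $\tau$, then $\tau$ is $S$-equivalent to some $\theta_g$.
\end{enumerate}
\end{lemma}

The last lemma is the algebraic form of identification. For a multi-affine polynomial $p(x)$ with coefficient vector $\mathbf p$, write $L_g(p)=\mathbf p'A^0_g$. Each $L_g$ is injective, because $A^0_g$ has full row rank. Let $\mathbb K$ be the countable field generated by the entries of $A^0_1,\dots,A^0_G$. It does not depend on $\theta^0$.

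\begin{lemma}\label{l:alg}
Suppose that condition (a) or (b) of Theorem \ref{t:id} holds and that $\theta$ is generic over $\mathbb K$.
\begin{enumerate}[label=(\roman*)]
\item If real $\tilde\theta_h$ and real matrices $\tilde A_h$ satisfy
\begin{equation}\label{eq:same}
\sum_{g=1}^GB(\theta_g)A^0_g=\sum_{h=1}^GB(\tilde\theta_h)\tilde A_h,
\end{equation}
then $\tilde\theta$ equals $\theta$ up to labeling and equivalence.
\item For a direction $\dot\theta=(\dot\theta_g)_g$, let $\dot f_g$ be the derivative of $\tau\mapsto f^\tau$ at $\theta_g$ along $\dot\theta_g$. If $\sum_gL_g(\dot f_g)=0$ for all $f\in I(\theta)$, then every $\dot\theta_g$ is equivalent to zero.
\end{enumerate}
\end{lemma}

\subsection{Proofs of lemmas}

\subsubsection{Proof of Lemma \ref{l:mom}}

On $\{g_i=g\}$, substitute \eqref{eq:model} into $f$. The unit effect drops out by the definition of $\F$. The terms that contain no error add up to $f^{\theta^0_g}(x_i)$. Every other term is $u_{it}$, for some $t$, times a monomial in $(x_{is},u_{is})_{s\ne t}$, because each monomial of $f$ contains at most one variable from period $t$. Such a term is integrable and has conditional mean zero by Assumption \ref{a:exo}. \qed

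\subsubsection{Proof of Lemma \ref{l:upper}}

Suppose that $0\ne f\in I(\theta)$. Regard $f^{(b,a)}(x)$ as a polynomial in $(x,b,a)$. It is nonzero, since it reproduces $f$ at $b=0$. Let $k$ be its degree in $x$. Choose an $x$-monomial of degree $k$ whose coefficient $c(b,a)$ is a nonzero polynomial, and let $S$ be its set of periods. Then $c$ has degree at most $k$ in $b$ and is multi-affine in $(a_t)_{t\notin S}$. It does not involve the other $a_t$.

We claim that $c$ has degree at most $k/d$ in $a$. Write $f=\sum_nf_n$, with $f_n$ homogeneous of degree $n$ in $w$. Then $f_n^{(b,a)}(x)$ is homogeneous of degree $n$ in $(x,a)$. Terms from different $n$ cannot cancel, so each $f_n^{(b,a)}$ has degree at most $k$ in $x$. Its contribution to $c$ has degree $n-k$ in $a$.

Fix $n>k$ with $f_n\ne0$. For each fixed $b$, every monomial of $f_n^{(b,a)}(x)$ has degree at least $n-k$ in $a$. Substituting $a_t=y_t-x_t'b$ shows that $f_n$ lies in the $(n-k)$th power of the ideal generated by $(y_t-x_t'b)_{t\le T}$. Take affinely independent $b_0,\dots,b_d\in\R^d$. The forms $v_{tl}=y_t-x_t'b_l$, $l=0,\dots,d$, are linear coordinates for $w_t$. In these coordinates, each monomial of $f_n$ has at least $n-k$ factors with index $l$, for each of the $d+1$ values of $l$. Hence $n\ge(d+1)(n-k)$, that is, $n-k\le k/d$. This proves the claim.

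It follows that $c$ lies in the span of a set of monomials that depends only on $S$. By \eqref{eq:U}, the number of these monomials is
\[
D=\binom{k+d}{d}\sum_{j\le k/d}\binom{T-k}{j}\le\binom{T+d}{d}U_T\le G .
\]
Distinct monomials are linearly independent functions, so their $D\times D$ evaluation matrix is nonsingular at some $D$ points. By (R), it is nonsingular at $\theta_1,\dots,\theta_D$. But $c(\theta_g)=0$ for all $g$. Thus $c=0$, a contradiction. \qed

\subsubsection{Proof of Lemma \ref{l:lower}}

Fix $j$ with $1\le j\le s/(d+2)$. For a set of $d+2$ periods in $S$, form the determinant of the vectors $(1,x_t',y_t)'$. Let $\mathcal D_j$ be the span of the products of $j$ such determinants on disjoint sets. Adding a constant to every $y_t$ does not change a determinant, so $\mathcal D_j\subset\F_S$ in both versions of the model.

A multi-affine monomial assigns one of the $d+2$ symbols $1,x_{t1},\dots,x_{td},y_t$ to each period. Monomials in which each symbol other than $1$ occurs $j$ times are thus the tabloids of shape
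\[
\lambda=(s-(d+1)j,\ j,\dots,j),
\]
which has $d+2$ rows. The products of determinants are the polytabloids of this shape. We use two classical facts. First, the polytabloids of standard tableaux form a basis of the span of all polytabloids (Sagan, 2001, Theorem 2.5.2). Second, the dimension of this span is $s!\prod_{i<k}(l_i-l_k)/\prod_il_i!$, where $l_i=\lambda_i+d+2-i$ (Fulton and Harris, 1991, equation (4.11)). Since $l_i!\le\lambda_i!\,(s+d+1)^{d+2-i}$,
\[
\dim\mathcal D_j\ge\frac{s!}{(s-(d+1)j)!\,(j!)^{d+1}}\,(s+d+1)^{-(d+1)(d+2)/2}.
\]

Next we count conditions. For $f\in\mathcal D_j$, row operations give $f^{(b,a)}(x)=f((x_t,a_t)_t)$, which does not depend on $b$. This polynomial involves at most
\[
\rho=\frac{s!}{(s-dj)!\,(j!)^d}
\]
monomials in $x$. Each coefficient is homogeneous of degree $j\ge1$ in $a$. By Euler's identity, it is zero wherever its first derivatives are. Double vanishing at one point therefore imposes at most $s\rho$ linear conditions on $\mathcal D_j$. A nonzero solution for $n$ points exists when $ns\rho<\dim\mathcal D_j$, and hence when
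\begin{equation}\label{eq:count}
n<\binom{s-dj}{j}\Big/\bigl(s\,(s+d+1)^{(d+1)(d+2)/2}\bigr).
\end{equation}

It remains to choose $j$. Put $\varrho=2^{2/(d+2)}$. The terms of $U_s$ with $j>s/(d+2)$ are at most $2^{s-dj}\le\varrho^s$. The function $v^d(v-1)$ increases on $[1,\infty)$ and equals one at $r$. At $\varrho$ it equals $4(\varrho-1)/\varrho^2$, which is less than one because $\varrho\ne2$. So $\varrho<r$. By \eqref{eq:U}, for large $s$ some $j\in[1,s/(d+2)]$ has $\binom{s-dj}{j}\ge r^{s-d}/(2s)$. Inserting this in \eqref{eq:count} completes the proof. \qed

\subsubsection{Proof of Lemma \ref{l:sep}}

Call $n$ \emph{feasible} for a set of periods $S'$ if any $n$ points admit a nonzero $f\in\F_{S'}$ that vanishes doubly at all of them. In Steps 1 and 2, points are restricted to their slope and their time effects in $S'$.

\emph{Step 1. If $n$ is feasible for $S'$ and $\vartheta=(\vartheta_1,\dots,\vartheta_n)$ is generic over $\Q$, then some $f\in I^2_{S'}(\vartheta)$ does not vanish at the origin.}

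Let $\delta(\vartheta,\tau)$ be the codimension in $I^2_{S'}(\vartheta)$ of the subspace that vanishes at $\tau$. Replacing $y_t$ by $y_t+x_t'b+a_t$ is an automorphism of $\F_{S'}$ that translates all points by $-\tau$. Hence
\begin{equation}\label{eq:shift}
\delta(\vartheta,\tau)=\delta(\vartheta-\tau,0),
\end{equation}
where $\tau$ is subtracted from each $\vartheta_g$. Take a nonzero $f\in I^2_{S'}(\vartheta)$. For almost every $\tau$, we have $f^\tau\ne0$ and $\vartheta-\tau$ is generic over $\Q$. So $\delta(\cdot,0)>0$ at one generic point. Since $\delta(\cdot,0)$ is a difference of two ranks, (R) shows that it is positive at every generic point.

\emph{Step 2. If $|\mathcal J|$ is feasible for $S'$, there are $\mathcal J'\subset\mathcal J$ with $|\mathcal J'|\le|S'|+d$ and $f\in I^2_{S'}(\theta_{\mathcal J\setminus\mathcal J'})$ with $f^\tau\ne0$.}

The field $\Q(\tau)$ has transcendence degree at most $|S'|+d$. The coordinates of $\theta_{\mathcal J}$ are generic over $\Q$. By additivity of transcendence degree, a maximal subset of them that is generic over $\Q(\tau)$ omits at most $|S'|+d$ coordinates. Let $\mathcal J'$ be the set of groups with an omitted coordinate. Then $(\theta_g-\tau)_{g\in\mathcal J\setminus\mathcal J'}$ is generic over $\Q$. Apply Step 1 and \eqref{eq:shift}.

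\emph{Step 3. Part (a).}

Let $s_2=\lceil C\log T\rceil$ and $s_1=T-6-5s_2-4d$. By Lemma \ref{l:lower}, we can choose $C$ so that, for large $T$, the number $T+d$ is feasible for any $s_2$ periods. We can then choose $C_d$ so that $r^T/T^{C_d}\le r^{s_1}/s_1^{c_d}$ for large $T$, which makes $G$ feasible for any $s_1$ periods. Enlarge $C_d$ so that $r^T/T^{C_d}<1$ for the finitely many remaining $T\ge2$. We may thus assume that $T$ is large.

Take disjoint subsets of $S$ with $s_1$, $s_2$ and $4(s_2+d)$ periods. Step 2 on the first subset gives $f_1$ with $f_1^\tau\ne0$ that vanishes doubly at all but at most $T+d$ of the groups in $\mathcal J$. Step 2 on the second subset, applied to those groups, gives $f_2$ with $f_2^\tau\ne0$ and leaves at most $s_2+d$ groups. To each remaining group $g$ assign two contrasts $e_g,e_g'$ in the third subset, all disjoint. The product $\ell_{\theta_g,e_g}\ell_{\theta_g,e_g'}$ vanishes doubly at $\theta_g$. By \eqref{eq:ell} it does not vanish at $\tau$, because $b\ne\beta_g$. Let $f$ be the product of $f_1$, $f_2$ and these factors.

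\emph{Step 4. Part (b).}

If $b$ differs from every $\beta_g$, part (a) contradicts the hypothesis. So $b=\beta_g$ for exactly one $g$. Suppose that $\Delta_e(a-\alpha_g)\ne0$ for some contrast $e\subset S$. Take a contrast $e'\subset S$ disjoint from $e$. Part (a), on $S\setminus(e\cup e')$, gives $f_0$ that vanishes doubly at the other groups and has $f_0^\tau\ne0$. Then $f=f_0\,\ell_{\theta_g,e}\,\ell_{\theta_g,e'}$ belongs to $I^2_S(\theta)$. For $t\in e'$, the derivative of $f^\tau$ with respect to $a_t$ is $\pm f_0^\tau\,\Delta_e(a-\alpha_g)\ne0$. This contradicts the hypothesis. \qed

\subsubsection{Proof of Lemma \ref{l:alg}}

We identify $f\in\F$ with its coefficient vector in the basis $\varphi$, so that $f'B(\tau)$ is the coefficient vector of $f^\tau$. Equation \eqref{eq:same} implies that
\begin{equation}\label{eq:ann}
\sum_gL_g(f^{\theta_g})=0\quad\text{for all }f\in I(\tilde\theta).
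\end{equation}

\paragraph{Under condition (a).}
Let $n=\lceil\log_2G\rceil$, and take disjoint contrasts $e_1,\dots,e_G,e_1',\dots,e_n'$. For $H\subset\{1,\dots,n\}$, let $k_H=\prod_{l\in H}\Delta_{e_l'}y$. Consider the linear map
\[
\Lambda:(p_g)_{g=1}^G\longmapsto\Bigl(\sum_gL_g\bigl(p_g\,k_H^{\theta_g}\bigr)\Bigr)_H ,
\]
where each $p_g$ is multi-affine in the regressors of the periods $e_1\cup\dots\cup e_G$. Its matrix is polynomial in $\theta$ over $\mathbb K$.

Evaluate this matrix at a point with $\beta_g=0$ and $\Delta_{e_l'}\alpha_g=\mathbf 1\{l\in H_g\}$, for distinct sets $H_1,\dots,H_G$. There $k_H^{\theta_g}=\mathbf 1\{H\subset H_g\}$. The matrix $(\mathbf 1\{H\subset H_g\})_{H,g}$ consists of distinct columns of a unitriangular matrix, so it has full column rank. Each $L_g$ is injective, so $\Lambda$ is injective at this point. By (R), it is injective at $\theta$.

For (i), let $f=\prod_h\ell_{\tilde\theta_h,e_h}$. Every $fk_H$ lies in $I(\tilde\theta)$. By \eqref{eq:ann} and the injectivity of $\Lambda$, $f^{\theta_g}=0$ for all $g$. By \eqref{eq:ell}, for each $g$ there is an $h$ with $\tilde\beta_h=\beta_g$ and $\Delta_{e_h}\tilde\alpha_h=\Delta_{e_h}\alpha_g$. The $\beta_g$ are distinct, so $g\mapsto h$ is a bijection and does not depend on the contrasts. Any given contrast can serve as $e_h$. Hence $\tilde\theta_h$ is equivalent to $\theta_g$.

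For (ii), let $f=\prod_h\ell_{\theta_h,e_h}$, and apply the hypothesis to $fk_H\in I(\theta)$. Since $f^{\theta_g}=0$, this gives $\Lambda((\dot f_g)_g)=0$. Thus
\[
0=\dot f_g=(\dot\beta_g'\Delta_{e_g}x+\Delta_{e_g}\dot\alpha_g)\prod_{h\ne g}\ell_{\theta_h,e_h}^{\,\theta_g}.
\]
The last product is nonzero and $e_g$ is arbitrary, so $\dot\theta_g$ is equivalent to zero.

\paragraph{Under condition (b).}
We prove (i) in three steps.

\emph{Step 1. If $f$ vanishes doubly at every $\tilde\theta_h$, then all first derivatives of $\tau\mapsto f^\tau$ are zero at every $\theta_g$.}

Let $\mathbb L\subset\R$ be generated over $\mathbb K$ by the entries of $\theta$, $\tilde\theta$ and the $\tilde A_h$. Extend the coordinates of $\theta$ to a transcendence basis of $\mathbb L$ over $\mathbb K$. Fix $g$ and a coordinate $\theta_{gk}$. Partial differentiation with respect to $\theta_{gk}$ is a derivation of the field generated by this basis. In characteristic zero, a derivation extends to any algebraic extension (Lang, 2002, Chapter VIII, Section 5). We obtain an additive map $D:\mathbb L\to\mathbb L$ that obeys the product rule and has $D\theta_{gk}=1$. It is zero on $\mathbb K$ and on all other coordinates of $\theta$. Applying $D$ to each entry of \eqref{eq:same} gives
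\[
\partial_kB(\theta_g)A^0_g=\sum_h\Bigl\{B(\tilde\theta_h)\,D\tilde A_h+\sum_l(D\tilde\theta_{hl})\,\partial_lB(\tilde\theta_h)\tilde A_h\Bigr\}.
\]
This is an identity between real matrices. Multiply it on the left by $f'$. The right side becomes zero. Since $A^0_g$ has full row rank, $f'\partial_kB(\theta_g)=0$.

\emph{Step 2. If $S$ is the complement of a contrast $e$, then $I^2_S(\tilde\theta)=I^2_S(\theta)$.}

Let $f\in I^2_S(\tilde\theta)$. By Step 1, the first derivatives of $f^\tau$ are zero at each $\theta_g$. Step 1 also applies to $(\Delta_ey)f$. For $t\in e$, the derivative of $((\Delta_ey)f)^\tau$ with respect to $a_t$ is $\pm f^\tau$. Hence $f^{\theta_g}=0$ as well, and $I^2_S(\tilde\theta)\subset I^2_S(\theta)$. The two spaces are the null spaces of one polynomial matrix over $\Q$, evaluated at $\tilde\theta$ and at $\theta$. By (R), $\dim I^2_S(\tilde\theta)\ge\dim I^2_S(\theta)$. So they are equal.

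\emph{Step 3. Conclusion.}

By Step 2 and Lemma \ref{l:sep}(b), each $\tilde\theta_h$ is $S$-equivalent to some $\theta_g$. The slope determines $g$, so $g$ does not depend on $e$. Every contrast lies in the complement of another one, since $T$ is large. Hence $\tilde\theta_h$ is equivalent to $\theta_g$.

Suppose that some $\theta_g$ is equivalent to no $\tilde\theta_h$. Lemma \ref{l:sep}(a) gives $f\in\F_S$ that vanishes doubly at all the other groups and has $f^{\theta_g}\ne0$. Then $f$ lies in $I^2_S(\tilde\theta)$ but not in $I^2_S(\theta)$, contrary to Step 2. This proves (i).

For (ii), fix $g$ and a contrast $e$. Lemma \ref{l:sep}(a) gives $f_0$, not involving $e$, that vanishes doubly at the other groups and has $f_0^{\theta_g}\ne0$. Let $f=\ell_{\theta_g,e}f_0\in I(\theta)$. Then $\dot f_h=0$ for $h\ne g$, and
\[
\dot f_g=(\dot\beta_g'\Delta_ex+\Delta_e\dot\alpha_g)f_0^{\theta_g}.
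\]
The hypothesis and the injectivity of $L_g$ give $\dot f_g=0$. Hence $\dot\beta_g=0$ and $\Delta_e\dot\alpha_g=0$. \qed

\subsection{Proof of Theorem \ref{t:fail}}

Let $\theta^0$ be generic over $\Q$. We change the functions $p_g$ slightly while keeping their sum fixed. Identities between functions hold almost everywhere.

Let $\chi(w_t)=(1,x_t',y_t)'$. Choose a ball $O$ of positive $q$-measure and put $\zeta=(\int_O\chi\chi'q)^{-1}\chi\mathbf 1_O$. Then $\zeta$ is bounded and $\int\chi\zeta'q$ is the identity matrix. The operators
\[
E_tp=\zeta(w_t)'\int\chi(w_t)\,p\,q(w_t)\,dw_t
\]
are commuting projections that are bounded in the supremum norm. Expanding $\prod_t(E_t+(1-E_t))$ gives
\begin{equation}\label{eq:dec}
p_g=\sum_{S\subset\{1,\dots,T\}}\Bigl\langle\bigotimes_{t\in S}\zeta(w_t),\ v_{g,S}\Bigr\rangle .
\end{equation}
Here $v_{g,S}$ is a bounded function of $(z,(w_t)_{t\notin S})$ with values in $(\R^{d+2})^{\otimes S}$, and $E_tv_{g,S}=0$ for $t\notin S$. The representation with these properties is unique.

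Let $\lambda_{gt}=(-\alpha_{gt},-\beta_g',1)'$. Assumption \ref{a:exo}(b) holds at $\theta$ if and only if $\int\lambda_{gt}'\chi(w_t)\,p_g\,q(w_t)\,dw_t=0$ for all $g$ and $t$. In this integral, the terms of \eqref{eq:dec} with $t\notin S$ contribute zero. In the other terms, position $t$ of $v_{g,S}$ is contracted with $\lambda_{gt}$. By uniqueness of the representation in the remaining periods, the assumption is equivalent to
\[
v_{g,S}\in\mathcal V_S(\theta_g)\equiv\bigotimes_{t\in S}\lambda_{gt}^{\perp}\quad\text{for all }g\text{ and }S.
\]
The space $\mathcal V_S(\theta_g)$ is spanned by the tensors $\bigotimes_{t\in S}\chi(x_t,x_t'\beta_g+\alpha_{gt})$ as $x$ varies. A tensor orthogonal to all the $\mathcal V_S(\theta^0_g)$ is therefore the coefficient array of an element of $I(\theta^0)$, in the model without unit effects. By Lemma \ref{l:upper}, it is zero. Thus $\sum_g\mathcal V_S(\theta^0_g)$ is the whole tensor space.

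Fix $S$ and drop it from the notation. Let $\Pi_g(\theta)$ be the orthogonal projection onto $\mathcal V(\theta_g)$. It is continuous in $\theta$. The sum $\Pi(\theta)=\sum_g\Pi_g(\theta)$ is invertible at $\theta^0$, and hence nearby. Define
\[
\tilde v_g=\Pi_g(\theta)\Bigl[v_g+\Pi(\theta)^{-1}\sum_h(I-\Pi_h(\theta))v_h\Bigr].
\]
Then $\tilde v_g\in\mathcal V(\theta_g)$, $\sum_g\tilde v_g=\sum_gv_g$, and $E_t\tilde v_g=0$ for $t\notin S$. Since $\Pi_h(\theta^0)v_h=v_h$, we also have $\tilde v_g\to v_g$ uniformly as $\theta\to\theta^0$.

Define $\tilde p_g$ from the $\tilde v_{g,S}$ by \eqref{eq:dec}. For $\theta$ near $\theta^0$, each $\tilde p_g$ is bounded and bounded away from zero, and $\sum_g\tilde p_g=\sum_gp_g$. These functions define a law of $(z_i,w_i,g_i)$ with the original distribution of the data. Let $\tilde P$ be the implied law when $u_{it}$ is defined by \eqref{eq:model} at $\theta$ with $\eta_i=0$. Assumptions \ref{a:exo}(b) and \ref{a:overlap} hold by construction. Assumption \ref{a:exo}(a) holds because $q$ has a finite mean. Assumption \ref{a:rel} holds because the matrices $A^0_g$ change only slightly and keep their full row rank. \qed

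\subsection{Proof of Theorem \ref{t:feedback}}

Keep the notation above and write $\zeta=(\zeta_1,\zeta_x',\zeta_y)'$. Condition \eqref{eq:seq} at $\theta$ and period $t$ says that
\[
\epsilon_g\equiv\int(y_t-x_t'\beta_g-\alpha_{gt})\,p_g\prod_{s\ge t}q(w_s)\,dw_s
\]
is zero for each $g$, as a function of $(z,w_1,\dots,w_{t-1})$. We enforce this for $t=1,\dots,T$ in turn.

At step $t$, compute $\epsilon_g$ from the current $p_g$. For $\theta$ near $\theta^0$, we have $\delta\equiv\beta_1-\beta_2\ne0$. Put
\[
c_1=-c_2=\frac{\delta}{\|\delta\|^2}\sum_g\epsilon_g,\qquad c_g=0\quad(g>2),
\]
and add $c_g'\zeta_x(w_t)+(\beta_g'c_g-\epsilon_g)\zeta_y(w_t)$ to $p_g$. The additions sum to zero over $g$. They change the displayed integral by $-\epsilon_g$, so the condition for period $t$ now holds. They integrate to zero against $q(w_t)$, so the conditions for earlier periods are preserved.

The original $p_g$ satisfy \eqref{eq:seq} at $\theta^0$. By induction on $t$, all the $\epsilon_g$ and all the additions are uniformly $O(\|\theta-\theta^0\|)$. The final functions are therefore positive and bounded for $\theta$ near $\theta^0$, and they define the required law. \qed

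\subsection{Proof of Theorem \ref{t:id}}

Almost every $\theta^0$ is generic over $\mathbb K$. Take such a value and a rival structure. If the rival has fewer than $G$ groups, repeat one of its parameters with probability zero. Lemma \ref{l:mom} applies to both structures, so both represent $M$ as in \eqref{eq:M}. This is equation \eqref{eq:same}, and Lemma \ref{l:alg}(i) gives the result. \qed

\subsection{Proof of Theorem \ref{t:est}}

The matrix $B(\tau)$ depends only on the equivalence class of $\tau$. Almost every normalized $\theta^0$ is equivalent to a value that is generic over $\mathbb K$, and we fix such a $\theta^0$.

\emph{Consistency.} By the law of large numbers, $\hat M\to_pM$ and $\hat R\to_pR$, where $R\ge1+\max_g\|A^0_g\|$. With probability approaching one, $A^0=(A^0_g)_g$ is feasible and all feasible $A$ lie in the compact set $\{\max_g\|A_g\|\le R+1\}$. On the product of this set and $\Theta^G$, the objective converges uniformly to a continuous function. By Lemma \ref{l:alg}(i), the limit is zero only when $\theta$ is a relabeling of $\theta^0$. Hence $\hat\theta\to_p\theta^0$ after relabeling.

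\emph{Profiling.} Let $\mathbf B(\theta)$ be the linear map $A\mapsto\vect\sum_gB(\theta_g)A_g$. By (R), its rank is maximal at $\theta^0$ and thus constant nearby. So $F(\theta)$ can be chosen smooth near $\theta^0$, and the rows of $\mathbf F(\theta)$ form a basis of the left null space of $\mathbf B(\theta)$. One unconstrained minimizer over $A$ is
\[
A^0+\bigl(\hat V^{-1/2}\mathbf B(\theta)\bigr)^+\hat V^{-1/2}\bigl(\vect\hat M-\mathbf B(\theta)A^0\bigr),
\]
where $+$ denotes the Moore--Penrose inverse. By constancy of the rank, it is continuous in $(\theta,\hat M,\hat V)$, and it equals $A^0$ at $(\theta^0,M,V)$. With probability approaching one, the bound on $A$ is therefore slack throughout a fixed neighborhood of $\theta^0$. There,
\[
\hat Q_G(\theta)=\hat m(\theta)'\bigl(\mathbf F(\theta)\hat V\mathbf F(\theta)'\bigr)^{-1}\hat m(\theta),\qquad \hat m(\theta)=\mathbf F(\theta)\vect\hat M .
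\]

\emph{Limit distribution.} Differentiate the identities $F(\theta)B(\theta_g)=0$ and use \eqref{eq:M}. The entries of $\Gamma\dot\theta$ are then those of $-\sum_gL_g(\dot f_g)$, as $f$ ranges over a basis of $I(\theta^0)$. By Lemma \ref{l:alg}(ii) and the normalization, $\Gamma$ has full column rank.

The central limit theorem gives $\sqrt N\hat m(\theta^0)\to_d\mathcal N(0,\Omega)$. Thus $\hat Q_G(\hat\theta)\le\hat Q_G(\theta^0)=O_p(N^{-1})$ and $\hat m(\hat\theta)=O_p(N^{-1/2})$. In the first-order condition, the term from differentiating the weight is $O_p(N^{-1})$, so $(\Gamma'W+o_p(1))\hat m(\hat\theta)=O_p(N^{-1})$. Also, $\hat m(\hat\theta)=\hat m(\theta^0)+(\Gamma+o_p(1))(\hat\theta-\theta^0)$. Combining these equations,
\[
\sqrt N(\hat\theta-\theta^0)=-(\Gamma'W\Gamma)^{-1}\Gamma'W\sqrt N\hat m(\theta^0)+o_p(1),
\]
which proves (a). If $V=\Sigma$, then $W=\Omega^{-1}$, and $\sqrt NW^{1/2}\hat m(\hat\theta)$ converges to the projection of a standard normal vector onto the orthogonal complement of the columns of $W^{1/2}\Gamma$. This proves (b).

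\emph{Number of groups.} For $G'<G$, Lemma \ref{l:alg}(i) shows that the limit objective with $G'$ groups has no zero. By compactness it is bounded away from zero. For $G'=G$, the minimum is $O_p(N^{-1})$. This proves (c). \qed

\end{document}
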